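\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\l{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\z{\zeta}
\def\p{\partial}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\He{\mathcal{H}^\e}
\def\Ht{\widetilde{\mathcal{H}}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\PT{\mathcal{PT}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
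\DeclareMathOperator{\Dom}{\mathcal{D}}

\begin{document}

\title{\textbf{Real and non-real spectrum of\\ thin $\PT$-symmetric waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $\PT$-symmetric elliptic operator in an $n$-dimensional layer of small width $\e$ with imaginary Robin conditions. For bounded measurable coefficients and no magnetic field, we prove that all the spectrum, discrete or not, is real up to a distance $O(\e^{-1})$ from the second transversal threshold, which is of order $\e^{-2}$. This range is optimal. For the Laplacian with a non-constant Robin coefficient that is constant outside a compact set, we decide whether the entire spectrum is real for small $\e$. If $n\geqslant4$, it is, and the operator is similar to a self-adjoint one. If $n=2$ or $n=3$, every such coefficient produces a pair of non-real eigenvalues at the second threshold for all small $\e$ outside a discrete set. We find the asymptotics of these eigenvalues.
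\end{abstract}

\section{Introduction}

The spectrum of a $\PT$-symmetric operator is symmetric with respect to the real axis. Since the paper \cite{BB}, a central question has been when it lies on this axis and when the operator is similar to a self-adjoint one.

A waveguide whose $\PT$-symmetry comes from imaginary Robin conditions was introduced in \cite{BK1}. Its essential spectrum was found there, together with real eigenvalues emerging from the bottom of this spectrum at weak coupling; layers were treated in \cite{No}. Non-real eigenvalues were observed numerically in \cite{KT}, where it was also asked whether eigenvalues can emerge from the higher thresholds.

As the width $\e$ tends to zero, the operator converges in the norm resolvent sense to a self-adjoint one \cite{BK2}, see also \cite{KRRS}. Our starting point is the work of Borisov \cite{Bo}, who extended this to operators with variable coefficients. Using the indefinite product $(\cP\cdot,\cdot)$, he showed that the eigenvalues converging to an isolated limiting eigenvalue of finite multiplicity are real. Eigenvalues emerging from the edges of the essential spectrum of thin waveguides were then studied in \cite{Bo2}, \cite{BZ}. All these results describe bounded parts of the spectrum.

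The closest result on the reality of non-discrete spectrum is due to Lotoreichik and Siegl \cite{LS}. They proved that the lowest part of the spectrum of a waveguide with separated variables is of definite type in the sense of \cite{LMM}, and hence stays real under small perturbations respecting the symmetry. Related abstract results can be found in \cite{LT}, \cite{AMS}. In the opposite direction, Borisov, Zezyulin and Znojil \cite{BZZ} gave sufficient conditions for an internal threshold in a fixed cylinder to bifurcate into non-real eigenvalues under a small localized perturbation.

In the first part of the present paper we extend the reality statement of \cite{Bo} from isolated eigenvalues to all the spectrum in a half-plane reaching energies of order $\e^{-2}$. The coefficients need not be smooth or close to separable ones, and the half-plane is optimal.

In the second part we ask whether the entire spectrum of a thin waveguide is real, and answer this for the model of \cite{BK1}, \cite{BK2} in every dimension $n$. For $n\geqslant4$ we prove similarity to a self-adjoint operator, combining definiteness at low energies with Kato smoothness \cite{K66}, \cite{KY} at high energies. For $n=2,3$ any variation of the Robin coefficient binds a state at the second threshold. We construct it by the Birman--Schwinger scheme of \cite{Si}, \cite{Ga}, \cite{BZZ}. It has negative signature and is embedded in a continuum of positive signature, which is a known source of instability \cite{CPV}. The main difficulty is that no golden rule condition is assumed, while for smooth coefficients the leading term of the coupling to the continuum decays faster than any power of $\e$. We overcome it by continuing the problem to complex values of the width.

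The results are stated in Section 2. Section 3 treats the general operator. In Section 4 we reduce the Robin Laplacian to a perturbation of a self-adjoint operator, and in Section 5 we prove the similarity. The eigenvalue at the second threshold is constructed in Section 6 and shown to be non-real in Section 7. Section 8 contains the examples showing sharpness.

\section{Statement of problem and main results}

Let $n\geqslant2$, $d:=n-1$, $x=(y,x_n)\in\R^d\times\R$ and $\Omega^\e:=\{x:|x_n|<\e/2\}$. Let $A_{ij}=A_{ji}$, $A_j$, $i,j=1,\ldots,n$, be real measurable functions on $\Omega^\e$, let $A_0$ be a complex one, and let $\a=\a(y)$ be real and measurable. They may depend on $\e$ in any way, provided their moduli do not exceed a constant $c_1$ and the matrix $(A_{ij})$ is bounded below by a constant $c_0>0$. We assume that, for $i,j=1,\ldots,n-1$,
\begin{equation}\label{par}
A_{ij},\ A_{nn},\ A_j,\ \RE A_0\ \text{ are even in }x_n,\qquad
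A_{in},\ A_n,\ \IM A_0\ \text{ are odd in }x_n.
\end{equation}
We study the operator
\begin{gather*}
\He=-\sum_{i,j=1}^n\p_iA_{ij}\p_j+\sum_{j=1}^n(A_j\p_j-\p_j\overline{A_j})+A_0\quad\text{in }\Omega^\e,
\\
\Big(\sum_{j=1}^nA_{nj}\p_j+\overline{A_n}+\iu\a\Big)u=0\quad\text{on }\p\Omega^\e .
\end{gather*}
It is defined as the $m$-sectorial operator in $L_2(\Omega^\e)$ associated with the form $\fr+\iu\fs$ on $W_2^1(\Omega^\e)$, where
\begin{align*}
\fr(u,v)&:=\sum_{i,j}(A_{ij}\p_ju,\p_iv)+\sum_j\big((A_j\p_ju,v)+(u,A_j\p_jv)\big)+((\RE A_0)u,v),
\\
\fs(u,v)&:=((\IM A_0)u,v)+(\a\p_nu,v)+(\a u,\p_nv).
\end{align*}
Under the smoothness assumptions of \cite{Bo}, this is the operator of that paper with real $A_j$. Put $(\cP u)(x):=u(y,-x_n)$ and $\mathcal{T}u:=\overline u$. By the \emph{second threshold} we mean
\[
\Lambda^\e:=\inf\{\fr(u,u):\ u\in W_2^1(\Omega^\e),\ \cP u=-u,\ \|u\|=1\}.
\]
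We shall see that $\Lambda^\e\geqslant c_0\pi^2\e^{-2}-C\e^{-1}$. For the Laplacian, $\Lambda^\e=\pi^2\e^{-2}$.

\begin{theorem}\label{th1}
There are $c_*,\e_0>0$, depending only on $n,c_0,c_1$, such that for $\e\leqslant\e_0$ the spectrum of $\He$ in the half-plane
\begin{equation}\label{hp}
\RE\l\leqslant\Lambda^\e-c_*\e^{-1}
\end{equation}
is real. The eigenvalues in this half-plane, isolated or not, have no associated vectors, and at its non-real points
\begin{equation}\label{res}
\|(\He-\l)^{-1}\|\leqslant2|\IM\l|^{-1}+\e .
\end{equation}
\end{theorem}

The term $c_*\e^{-1}$ cannot be replaced by $o(\e^{-1})$, see Example~\ref{ex1}. In \cite{Bo} the functions $A_j$ may be complex. However, the identity $(\He)^*=\cP\He\cP$ used there can then fail, and Example~\ref{ex2} shows that so can the reality statement of \cite[Thm.~2.3]{Bo}. Thus the assumption that $A_j$ are real cannot be dropped.

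The next two theorems concern the Robin Laplacian:
\begin{equation}\label{mod}
A_{ij}=\delta_{ij},\quad A_j=A_0=0,\quad \a=\a_0+\b,\quad \a_0\in\R,\quad\b\in C_0^2(\R^d),
\end{equation}
where $\a$ is independent of $\e$. Neither $\a_0$ nor $\b$ has to be small.

\begin{theorem}\label{th2}
Assume \eqref{mod} and $n\geqslant4$. For all sufficiently small $\e$ the operator $\He$ is similar to a self-adjoint operator. In particular, its entire spectrum is real.
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{mod} with $b:=\|\nabla\b\|^2_{L_2(\R^d)}>0$. Let $n=2$, or let $n=3$ and $\b\in C_0^3(\R^2)$. There is $\e_0>0$ with the following properties.
\begin{enumerate}
\item For $\e\leqslant\e_0$ the operator $\He$ has an eigenvalue $\l^\e$ with $\IM\l^\e\geqslant0$ and
\begin{equation}\label{as}
\l^\e=\frac{\pi^2}{\e^2}-
\begin{cases}
\dfrac{b^2}{4\pi^4}\,\e^4+O(\e^5),& n=2,\\[3mm]
\exp\Big(-\dfrac{4\pi^3}{b\,\e^2}+O(\e^{-1})\Big),& n=3.
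\end{cases}
\end{equation}
Apart from $\l^\e$ and $\overline{\l^\e}$, the spectrum in $\RE\l\leqslant3\pi^2\e^{-2}$ is real.
\item The set $\mathcal{E}:=\{\e\in(0,\e_0]:\l^\e\in\R\}$ has no accumulation point other than possibly $0$.
\end{enumerate}
\end{theorem}

For constant $\a$ the spectrum is real, see \cite{BK1} or Lemma~\ref{lmT}. So, in this class of coefficients, \emph{the spectrum is real for all small $\e$ if and only if $n\geqslant4$ or $\a$ is constant}. The set $\mathcal{E}$ can be infinite, see Example~\ref{ex3}. For $\e\in\mathcal{E}$ we do not decide whether higher thresholds produce non-real eigenvalues.

\begin{remark}\label{rmBK}
Theorem~\ref{th3} covers odd compactly supported $\a$ for $n=2$. It therefore contradicts \cite[Thm.~2.3]{BK1}, quoted also in \cite{KT}, which asserts that the point spectrum is real for such $\a$. Our proofs use no result of \cite{BK1}. Identity \eqref{flux} below shows why oddness does not help, and Example~\ref{ex3} includes an odd counterexample that does not rely on Section 7.
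\end{remark}

\section{Reality of spectrum below second threshold}

In this section we prove Theorem~\ref{th1}. Constants depend only on $n,c_0,c_1$, and $\|\cdot\|_1$ is the norm of $W_2^1(\Omega^\e)$. The forms $\fr$, $\fs$ are symmetric and
\begin{equation}\label{gar}
\begin{gathered}
\fr(u,u)\geqslant c_0\|\nabla u\|^2-C\|\nabla u\|\|u\|-C\|u\|^2,\\
|\fs(u,v)|\leqslant C(\|u\|_1\|v\|+\|u\|\|v\|_1).
\end{gathered}
\end{equation}
Hence $\fr+\iu\fs$ is closed and sectorial. By \eqref{par}, $\fr(\cP u,\cP v)=\fr(u,v)$ and $\fs(\cP u,\cP v)=-\fs(u,v)$. Consequently $(\He)^*=\cP\He\cP$, and the spectrum is symmetric with respect to $\R$.

Odd functions satisfy $\|\nabla u\|\geqslant\pi\e^{-1}\|u\|$. Together with \eqref{gar} and a test function $\varphi(y)\sin(\pi x_n/\e)$, this gives $c_0\pi^2\e^{-2}-C\e^{-1}\leqslant\Lambda^\e\leqslant C\e^{-2}$ for small $\e$.

\begin{lemma}\label{lmP}
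There is $c_*$ such that, for small $\e$, all $\l$ in \eqref{hp}, $u\in\Dom(\He)$ and $f:=(\He-\l)u$,
\begin{equation}\label{key}
\|u\|^2\leqslant2(\cP u,u)+\e\|f\|\|u\|,\qquad (\IM\l)(\cP u,u)=\IM(\cP u,f).
\end{equation}
\end{lemma}

\begin{proof}
The identity holds because $\cP\He$ is symmetric. Next, $\fr(u,u)=\RE\l\,\|u\|^2+\RE(f,u)$ and $\RE\l\leqslant C\e^{-2}$, so \eqref{gar} gives $\|u\|_1\leqslant C(\e^{-1}\|u\|+\|f\|)$.

Let $u_\pm:=(u\pm\cP u)/2$. By parity, $\fr(u_+,u_-)=\fs(u_-,u_-)=0$. Testing the equation with $u_-$ we find
\[
\fr(u_-,u_-)-\l\|u_-\|^2=(f,u_-)-\iu\fs(u_+,u_-).
\]
The real part of this relation yields
\[
c_*\e^{-1}\|u_-\|^2\leqslant\|f\|\|u\|+C\|u\|_1\|u\|\leqslant C_1(\e^{-1}\|u\|^2+\|f\|\|u\|),
\]
with $C_1$ independent of $c_*$. Take $c_*:=4C_1$ and use $(\cP u,u)=\|u\|^2-2\|u_-\|^2$.
\end{proof}

For non-real $\l$ in \eqref{hp} the lemma gives $\|u\|\leqslant(2|\IM\l|^{-1}+\e)\|f\|$. The same bound holds for $(\He-\l)^*=\cP(\He-\overline\l)\cP$. Hence $\He-\l$ is invertible and \eqref{res} holds. Let now $\l$ be real, $(\He-\l)u=0$ and $u=(\He-\l)w$. Then $(\cP u,u)=(\cP(\He-\l)u,w)=0$, and $u=0$ by \eqref{key}. Theorem~\ref{th1} is proved.

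\section{Reduction of Robin Laplacian}

In Sections 4--7 we assume \eqref{mod}, and constants may depend on $\a$. We pass to the variable $\xi=x_n/\e\in I:=(-1/2,1/2)$ and put $\mu:=\pi^2\e^{-2}$. From now on $\nabla$, $\Div$, $\Delta$ act in $y$ only.

Let $\cL_\g$ be the operator $-\p_\xi^2$ in $L_2(I)$ with the conditions $\phi'+\iu\g\phi=0$ at $\pm1/2$. The eigenfunctions $e_0=1$, $e_j=\sqrt2\cos j\pi(\xi+\frac12)$ of $\cL_0$ satisfy $\cP e_j=(-1)^je_j$. We write $v_j:=(v,e_j)_{L_2(I)}$ and $\cQ v:=v_0e_0$. As in \cite{KBZ}, for complex $|\g|<1$ the functions
\[
\phi_0=\Big(\frac{\g}{\sin\g}\Big)^{1/2}e^{-\iu\g\xi},\qquad
\phi_j=\Big(1-\frac{\g^2}{j^2\pi^2}\Big)^{-1/2}\Big(e_j+\frac{\iu\g}{j^2\pi^2}e_j'\Big)
\]
are eigenfunctions of $\cL_\g$ with eigenvalues $\g^2$ and $j^2\pi^2$. Green's formula and the normalization give $\int_I\phi_j\phi_l\di\xi=\delta_{jl}$.

Define $S(\g)e_j:=\phi_j$; compare \cite{KSZ}. Since $\|\phi_j-e_j\|\leqslant C|\g|/(j+1)$, the operator $S(\g)-1$ is Hilbert--Schmidt, holomorphic in $\g$ and of norm $O(|\g|)$. So for small $\g$ we can put $M(\g):=S(\g)^{-1}S'(\g)$.

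\begin{lemma}\label{lmM}
For real $\g$ the operator $\cP M(\g)$ is skew-adjoint and $\cP M(\g)^2$ is self-adjoint. Moreover, for complex $\g$ and with $m:=-2\sqrt2\,\iu\pi^{-2}$,
\begin{equation}\label{M}
(M(0)e_1)_1=0,\qquad(M(0)^2e_1)_1=\pi^{-2},\qquad(M(\g)e_1)_0=m+O(\g^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\top$ denote transposition with respect to $\int_Iuv\di\xi$. From $S^\top S=1$ we get $M^\top=-M$. The formulae for $\phi_j$ show that $\cP S(\g)\cP=S(-\g)$, and that this equals $\mathcal{T}S(\g)\mathcal{T}$ for real $\g$. Hence $\cP M(\g)\cP=-M(-\g)$, so that $(M(\g)e_1)_0$ is even in $\g$. For real $\g$ we also get $\mathcal{T}M\mathcal{T}=\cP M\cP$. Thus $M^*=-\cP M\cP$, which is the first claim. Finally, $M(0)e_1=\iu\pi^{-2}e_1'$ and $(M(0)^2e_1)_1=-\int_I(M(0)e_1)^2\di\xi$. This gives \eqref{M}.
\end{proof}

Below $M$ stands for $M(\e\a(y))$, and $q:=\a^2-\a_0^2$. In $L_2(\R^d\times I)$ consider the self-adjoint operator $\cA:=-\Delta+\e^{-2}\cL_0+\a_0^2\cQ$ and the perturbation
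\begin{equation}\label{W}
\cV:=q\cQ+\e\cW,\qquad
\cW v:=-\Div(\nabla\b\,Mv)-M\nabla\b\cdot\nabla v-\e|\nabla\b|^2M^2v.
\end{equation}
The operator $\cW$ is of first order in $y$. Its operator coefficients are bounded uniformly in $\e$ and vanish outside $\supp\b$. By Lemma~\ref{lmM} and integration by parts, $(\cP\cW v,v)$ is real.

\begin{lemma}\label{lmT}
For small $\e$ the operator $\He$ is similar to $\Ht:=\cA+\cV$. Its non-real spectrum consists of eigenvalues.
\end{lemma}

\begin{proof}
Since $\Dom(\cA)\subset W_2^2(\R^d\times I)$, the operator $\cV$ is $\cA$-compact. So $\Ht$ is closed, has the same cores as $\cA$, and has only eigenvalues off $\R$. The finite sums $v=\sum v_je_j$ with $v_j\in C_0^\infty(\R^d)$ form a core. Let $S:=S(\e\a(y))$. For such $v$ the function $Sv$ is of class $C^2$ and satisfies the boundary condition. Moreover,
\[
\nabla Sv=S(\nabla+\e M\nabla\b)v,\qquad \cL_{\e\a}Sv=S(\cL_0+\e^2\a^2\cQ)v.
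\]
Hence $\He Sv=S\Ht v$, and by closure $S\Ht S^{-1}\subset\He$. Large negative numbers lie in both resolvent sets, so the two operators coincide.
\end{proof}

We recall some facts on $G(z):=(-\Delta-z)^{-1}$ in $\R^d$. Fix concentric balls $B'\Subset B$ with $\supp\b\subset B'$, and let $g\in L_2(B)$ be extended by zero. By Agmon's estimate \cite[App.~A]{Ag}, for each $\delta>0$,
\begin{equation}\label{Ag}
|z|^{1/2}\|G(z)g\|_{L_2(B)}+\|G(z)g\|_{W_2^1(B)}\leqslant C\|g\|,\qquad|z|\geqslant\delta,\ z\notin[0,\infty).
\end{equation}
If $d\geqslant3$, this holds for $|z|\leqslant\delta$ too, because the kernel and its gradient are then $O(r^{2-d})$ and $O(r^{1-d})$ on $B\times B$. Here and below $r:=|y-y'|$.

The resolvent $\cR_0(\l):=(\cA-\l)^{-1}$ acts on the $j$th component as $G(z_j)$, where
\begin{equation}\label{zj}
z_0:=\l-\a_0^2,\qquad z_j:=\l-j^2\mu,\quad j\geqslant1.
\end{equation}
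Take a real $\chi\in C_0^\infty(B)$ equal to one on $B'$. Put $\cK(\l):=\chi\cR_0(\l)\chi$ and $Y_s:=W_2^s(\R^d;L_2(I))$.

\begin{lemma}\label{lmN}
Let $\l\notin\R$ and $\RE\l\geqslant\mu/2$. If $d\leqslant2$, let also $\RE\l\leqslant3\mu$ and $|\l-\mu|\geqslant e^{-4\pi}$. Then for small $\e$, uniformly in $\l$,
\begin{equation}\label{K}
\|\cK\|_{Y_0\to Y_1}\leqslant C,\qquad\|\cQ\cK\|_{Y_0\to Y_0}\leqslant C\e.
\end{equation}
The point $\l$ lies in the resolvent set of $\Ht$, and
\begin{equation}\label{Ne}
(\Ht-\l)^{-1}=\cR_0-\cR_0\chi\sum_{l\geqslant0}(-\cV\cK)^l\,\cV\chi\cR_0.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{Ag} to each component to get \eqref{K}. It follows that $\|\cV\cK\|_{Y_0\to Y_0}\leqslant C\e$. Since $\cV=\chi\cV=\cV\chi$, we have $(\cV\cR_0)^{l+1}=\chi(\cV\cK)^l\cV\chi\cR_0$. So $(\Ht-\l)\cR_0=1+\cV\cR_0$ is inverted by the Neumann series.
\end{proof}

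\section{Similarity to self-adjoint operator}

Here we prove Theorem~\ref{th2}. Let $d\geqslant3$ and fix a small $\e$ with $\mu-c_*\e^{-1}>2\mu/3$. By Theorem~\ref{th1} and Lemma~\ref{lmN}, the spectrum of $\He$ is real.

We use the criterion of van Casteren, Naboko and Malamud \cite{vC}, \cite{Na}, \cite{Ma}. A closed densely defined operator $H$ with real spectrum is similar to a self-adjoint one if and only if both $H$ and $H^*$ satisfy, for all $f$,
\begin{equation}\label{cr}
\sup_{\eta>0}\ \eta\int_\R\|(H-E-\iu\eta)^{-1}f\|^2\di E\leqslant C\|f\|^2.
\end{equation}
As $(\He)^*=\cP\He\cP$, it suffices to consider $H=\He$. The constant in \eqref{cr} may depend on $\e$. We write $\l=E+\iu\eta$ and split the integral into three parts.

\emph{The range $E\leqslant-1$.} The numerical range of $\He$ lies in the parabolic region $|\IM z|^2\leqslant4\|\a\|_\infty^2\RE z$. Hence $\|(\He-\l)^{-1}\|\leqslant C/|\l|$, which is enough.

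\emph{The range $-1\leqslant E\leqslant\mu/2$.} For large $\eta$ the numerical range gives the bound $2/\eta$ for the resolvent, so we may take $\eta$ bounded. Put $\varphi(\l):=(\cP(\He-\l)^{-1}f,f)$. By \eqref{key}, for $E\leqslant2\mu/3$,
\begin{equation}\label{mid}
\eta\|(\He-\l)^{-1}f\|^2\leqslant4\IM\varphi(\l)+\eta\e^2\|f\|^2.
\end{equation}
Let $p(w):=(w+2)(2\mu/3-w)$. On the upper semicircle $\Gamma$ with diameter $[-2,2\mu/3]$ we have $|p(w)|=(2+2\mu/3)\IM w$. Cauchy's theorem and \eqref{res} give
\[
\Big|\int_{-2}^{2\mu/3}p(E)\varphi(E+\iu\eta)\di E\Big|=\Big|\int_\Gamma p(w)\varphi(w+\iu\eta)\di w\Big|\leqslant C\|f\|^2.
\]
The weight $p$ is non-negative on the diameter and positive on $[-1,\mu/2]$. Integrating \eqref{mid} with this weight gives the required bound.

\emph{The range $E\geqslant\mu/2$.} Here we may replace $\He$ by $\Ht$. Since $\cK(\l)^*=\cK(\overline\l)$, duality and interpolation turn \eqref{K} into
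\[
\|\cK\|_{Y_{-1/2}\to Y_{1/2}}\leqslant C,\qquad\|\cQ\cK\|_{Y_{-1/2}\to Y_0}\leqslant C\e^{1/2},
\]
with $C$ independent of $\e$. The operator $\cW$ is uniformly bounded from $Y_1$ to $Y_0$ and from $Y_0$ to $Y_{-1}$, hence from $Y_{1/2}$ to $Y_{-1/2}$. Therefore $\cV\cK$ has norm at most $C\e^{1/2}<1/2$ in $Y_{-1/2}$. By \eqref{Ne},
\[
(\Ht-\l)^{-1}f=\cR_0f-\cR_0\chi g,\qquad\|g\|_{Y_{-1/2}}\leqslant C\|\chi\cR_0f\|_{Y_{1/2}}.
\]
The term $\cR_0f$ satisfies \eqref{cr} by the spectral theorem. For the other term,
\[
\eta\|\cR_0\chi g\|^2=\IM(\cK g,g)\leqslant C\|\chi\cR_0f\|_{Y_{1/2}}^2.
\]
As $d\geqslant3$, the bound for $\cK:Y_{-1/2}\to Y_{1/2}$ holds for all non-real $\l$. That is, $Z\cR_0(\l)Z^*$ is uniformly bounded for $Z:=(1-\Delta)^{1/4}\chi$. By Kato's theorem \cite[Thm.~5.1]{K66} this implies
\[
\sup_{\eta>0}\int_\R\|Z\cR_0(E+\iu\eta)f\|^2\di E\leqslant C\|f\|^2.
\]
This completes the proof of \eqref{cr} and of Theorem~\ref{th2}.

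\section{Eigenvalue at second threshold: construction}

In this section $d\leqslant2$, and we prove the first part of Theorem~\ref{th3}. With a view to the next section, we allow $\mu$ to be complex.

Put $\hat g(\z):=\int e^{-\iu\z\cdot y}g\di y$. Let $G^+(z):L_2(B)\to W_2^1(B)$ be the holomorphic continuation of $G(z)$ from $\IM z>0$ to $\{\RE z>1,\ \IM z>-2\}$, and let $k:=\sqrt z$. For $\IM z<0$ the difference $G^+(z)-G(z)$ has the kernel
\[
\frac{\iu k^{d-2}}{2(2\pi)^{d-1}}\int_{\mathbb{S}^{d-1}}e^{\iu k\theta\cdot(y-y')}\di\theta,
\]
where $\mathbb{S}^0=\{\pm1\}$. For real $z>1$,
\begin{equation}\label{J}
J(g):=\IM(G^+(z)g,g)=\frac{k^{d-2}}{4(2\pi)^{d-1}}\int_{\mathbb{S}^{d-1}}|\hat g(k\theta)|^2\di\theta\leqslant Ck^{-1}\|g\|^2
\end{equation}
by \eqref{Ag}. The resulting bound $\|\hat g(k\,\cdot)\|_{L_2(\mathbb{S}^{d-1})}\leqslant C|k|^{(1-d)/2}\|g\|$ extends to bounded $\IM k$ by expanding $e^{(\IM k)\theta\cdot y}$ in a power series. Hence $G^+$ also obeys \eqref{Ag}.

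Near $z=0$ we use the parameter $t\in\Sigma$, where
\begin{align*}
&\kappa=t/2,&&\Sigma:=\{|t|<1\}&&\text{if }d=1,\\
&\ln\kappa=-2\pi/t,&&\Sigma:=\{0<|t|<1,\ |\arg t|<\pi/4\}&&\text{if }d=2.
\end{align*}
In both cases $|\kappa|<1/2$. For $|\arg\kappa|<\pi/2$ the kernel of $G(-\kappa^2)$ is $e^{-\kappa r}/(2\kappa)$ or $K_0(\kappa r)/(2\pi)$. Recall that $K_0(w)+I_0(w)\ln w$ is an entire function of $w^2$. It follows that
\begin{equation}\label{reg}
G(-\kappa^2)g=t^{-1}\int_Bg\di y+G_1(t)g,
\end{equation}
where $G_1(t):L_2(B)\to W_2^1(B)$ is bounded and holomorphic in $\Sigma$ and has a real symmetric kernel for real $t$. For $d=2$ it has a limit $G_1(0)$, and $G_1(t)-G_1(0)=O(|\kappa^2\ln\kappa|)=O(e^{-1/|t|})$. We therefore admit the value $t=0$, with $\kappa=0$, for $d=2$ as well.

For a large $\mu_0$ consider the connected open set
\[
D:=\{|\mu|>\mu_0,\ \IM\mu>1\}\cup\{|\mu|>\mu_0,\ \RE\mu>0,\ \IM\mu>-1\}.
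\]
For $\mu\in D$ put $\e:=\pi\mu^{-1/2}$ and $\l:=\mu-\kappa^2$, and define $\cW$ and $z_j$ by \eqref{W}, \eqref{zj}. Then $|z_j|\geqslant|\mu|/2$ for $j\ne1$, the point $z_0$ lies in the domain of $G^+$, and $z_j\notin[0,\infty)$ for $j\geqslant2$. Let $X_s:=W_2^s(B;L_2(I))$ and define, component by component,
\[
\cG(\mu,t):=G^+(z_0)\big(1+qG^+(z_0)\big)^{-1}\oplus G_1(t)\oplus\bigoplus_{j\geqslant2}G(z_j).
\]
By \eqref{Ag}, $\cG:X_0\to X_1$ is bounded and holomorphic in $D\times\Sigma$, and
\begin{equation}\label{G}
\|\cG f\|_{X_0}\leqslant C\big(|\e|\|f\|_{X_0}+\|f_1\|_{L_2(B)}\big).
\end{equation}
Hence the equation $v=e_1-\e\cG\cW v$ has a unique solution $v=v(\mu,t)\in X_1$, which is holomorphic in $(\mu,t)$. We put
\[
f:=\cW v,\qquad g:=(1+qG^+(z_0))^{-1}f_0,\qquad F(\mu,t):=-\e\int_Bf_1\di y.
\]
Then
\begin{equation}\label{v0}
v_0=-\e G^+(z_0)g,\qquad g=f_0+\e^{-1}qv_0,\qquad\supp g\subset\supp\b .
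\end{equation}

\begin{lemma}\label{lmF}
Uniformly in $\mu\in D$ and $t\in\Sigma\cup\{0\}$,
\begin{gather}
F=b\mu^{-1}+O(|\mu|^{-3/2}),\qquad\|g+m\Delta\b\|_{L_2(B)}\leqslant C|\e|,\label{F}\\
g=-m\Delta\b-\Div(\rho\nabla\b)+\sigma\cdot\nabla\b+\sigma_0\b,\label{g}
\end{gather}
where $\|\rho\|\leqslant C|\e|^2$ and $\|\sigma\|+\|\sigma_0\|\leqslant C|\e|$ in $L_2(B)$. For real $\mu$ and $t$,
\begin{equation}\label{flux}
\IM F=-\e^2J(g)\leqslant0,
\end{equation}
where $J$ is taken at $z=z_0$.
\end{lemma}

\begin{proof}
Clearly $\|v-e_1\|_{X_1}\leqslant C|\e|$, so $f=-\Delta\b\,M(0)e_1+O(\e)$ in $X_0$. By \eqref{M}, $f_0=-m\Delta\b+O(\e)$ and $f_1=O(\e)$. The former gives the estimate for $g$. The latter and \eqref{G} give
\begin{equation}\label{v}
\|v-e_1\|_{X_0}\leqslant C|\e|^2.
\end{equation}
Integrating by parts and using \eqref{v} and \eqref{M}, we obtain
\begin{align*}
\int_Bf_1\di y&=\int_B\big(\Div(M\nabla\b)(v-e_1)\big)_1\di y-\e\int_B|\nabla\b|^2(M^2v)_1\di y\\
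&=-\e\pi^{-2}b+O(\e^2).
\end{align*}
This proves \eqref{F}. By \eqref{W} and \eqref{v0}, formula \eqref{g} holds with
\[
\rho=(Mv)_0-m,\quad\sigma=-(M\nabla v)_0-\e(M^2v)_0\nabla\b,\quad\sigma_0=\e^{-1}(2\a_0+\b)v_0.
\]
Their bounds follow from \eqref{M}, \eqref{v} and $\|\nabla v\|\leqslant C|\e|$.

Let $\mu$ and $t$ be real. Since $\cP e_1=-e_1$ and $e_1=v+\e\cG f$,
\[
F=\e(\cP f,e_1)_{X_0}=\e(\cP\cW v,v)_{X_0}+\e^2(\cP f,\cG f)_{X_0}.
\]
The first term is real, and the blocks of $\cG$ with $j\geqslant1$ are symmetric. The remaining block contributes $\e^2(g+qG^+g,G^+g)$, whose imaginary part is $-\e^2J(g)$.
\end{proof}

Let $D':=D$ if $d=1$, and $D':=D\cap\{|\arg\mu|<\pi/8\}$ if $d=2$. For $\mu\in D'$ the disc $|t-b/\mu|\leqslant b/(4|\mu|)$ lies in $\Sigma$. By \eqref{F} and Rouch\'e's theorem, for large $\mu_0$ the equation
\begin{equation}\label{eq}
t=F(\mu,t)
\end{equation}
has exactly one root $t_*(\mu)$ in $\Sigma$. It is simple, holomorphic in $D'$, and
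\begin{equation}\label{t}
t_*=b\mu^{-1}+O(|\mu|^{-3/2}).
\end{equation}

In the rest of this section $\mu$ is real. We define $\l^\e:=\mu-\kappa(t_*)^2$, so that \eqref{as} follows from \eqref{t}.

\begin{lemma}\label{lmE}
The number $\l^\e$ is an eigenvalue of $\He$, and $\IM\l^\e\geqslant0$. It is real if and only if $t_*$ is real, and then $v_0(\mu,t_*)=0$ in $B\setminus B'$.
\end{lemma}

\begin{proof}
By \eqref{F} and Cauchy's estimate, $|\p_tF|\leqslant1/2$ for $|t-b/\mu|\leqslant b/(8\mu)$. Hence
\[
|\IM t_*-\IM F(\mu,\RE t_*)|\leqslant\tfrac12|\IM t_*|.
\]
By \eqref{flux} this gives $-2\e^2J(g)\leqslant\IM t_*\leqslant0$, where $J$ and $g$ are taken at $t=\RE t_*$.

We claim that $-\pi/2<\arg\kappa(t_*)\leqslant0$. For $d=1$ this is now clear. For $d=2$ we use $\b\in C^3$. By \eqref{J}, $J(\Delta\b)=k^{-2}\sum_jJ(\p_j\Delta\b)=O(\e^3)$. Then \eqref{J} and \eqref{F} give $J(g)=O(\e^3)$, so $\IM t_*=O(\e^5)$. Therefore $\IM\ln\kappa=2\pi|t_*|^{-2}\IM t_*$ is non-positive and $O(\e)$, as claimed. Thus $\IM\l^\e\geqslant0$, with equality exactly for real $t_*$.

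Now take $t=t_*$ and define on $\R^d\times I$
\[
w:=-\e\Big((G^+(z_0)g)e_0+\sum_{j\geqslant1}(G(z_j)f_j)e_j\Big).
\]
If $\IM\l^\e>0$, then $G^+(z_0)=G(z_0)$. If $t_*$ is real, then $J(g)=0$ by \eqref{flux} and \eqref{eq}. So the outgoing solution $G^+(z_0)g$ has zero far field, and it vanishes outside $B'$. This is Rellich's lemma for $d=2$ and is seen from the kernel for $d=1$. In both cases $w\in\Dom(\cA)$. By \eqref{reg} and \eqref{eq}, $w=v\ne0$ in $B\times I$. Finally, $(\cA+q\cQ-\l^\e)w=-\e f=-\e\cW w$.
\end{proof}

Conversely, let $\l$ be in the spectrum, $\IM\l>0$ and $\RE\l\leqslant3\mu$. By Theorem~\ref{th1} and Lemma~\ref{lmN}, $|\l-\mu|<e^{-4\pi}$. Hence $\l=\mu-\kappa(t)^2$ with $t\in\Sigma$ and $|\arg\kappa|<\pi/2$. By Lemma~\ref{lmT} there is an eigenfunction $w=-\e(\cA+q\cQ-\l)^{-1}\cW w$. On $B\times I$ this equation reads
\[
w=ce_1-\e\cG\cW w,\qquad c:=-\e t^{-1}\int_B(\cW w)_1\di y.
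\]
So $w=cv$ there, and $c=ct^{-1}F(\mu,t)$. If $c=0$, then $\cW w=0$ and $w=0$. Thus $t=t_*$ and $\l=\l^\e$. The first part of Theorem~\ref{th3} is proved.

\section{Eigenvalue at second threshold: non-reality}

We prove the second part of Theorem~\ref{th3}, with $\e_0<\pi\mu_0^{-1/2}$. The function $\IM t_*$ is real analytic on $(\mu_0,\infty)$. If $\mathcal{E}$ has a positive accumulation point, this function vanishes identically. We assume so and derive a contradiction.

\begin{lemma}\label{lmV}
Put $\tilde t(\mu):=t_*(\mu)$ if $d=1$, and $\tilde t(\mu):=0$ if $d=2$. Then $v_0(\mu,\tilde t(\mu))=0$ in $B\setminus B'$ for all $\mu\in D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmE}, $v_0(\mu,t_*(\mu))$ vanishes in $B\setminus B'$ for large real $\mu$, and by holomorphy for all $\mu\in D'$. This settles the case $d=1$.

Let $d=2$. The blocks of $\cG$ with $j\neq1$ are bounded holomorphic functions of $\kappa^2$ in $|\kappa^2|<1/4$. The Schwarz lemma and the estimate for $G_1$ give $\cG(\mu,t)-\cG(\mu,0)=O(e^{-1/|t|})$, and the same then holds for $v$. For $h\in L_2(B\setminus B')$ put $\Phi(\mu):=(v_0(\mu,0),h)$. This function is bounded and holomorphic in $D$, and by \eqref{t} it is $O(e^{-c|\mu|})$ in $D'$ with $c>0$. Therefore
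\[
\int_\R\frac{\ln|\Phi(s+2\iu\mu_0)|}{1+s^2}\di s=-\infty.
\]
For a non-zero bounded holomorphic function in the half-plane $\IM\mu\geqslant2\mu_0$ this integral is finite. Hence $\Phi\equiv0$.
\end{proof}

For $\tau\geqslant1$ and $a\in\R^d$ put
\[
\z:=a+\iu\tau(1,0,\ldots),\qquad N_\tau:=\|e^{\tau y_1}\nabla\b\|_{L_2},\qquad\psi_\tau(a):=N_\tau^{-1}|\z||\hat\b(\z)|,
\]
where $|\z|^2=|a|^2+\tau^2$. The function $\psi_\tau$ is the modulus of the Fourier transform of the real vector function $N_\tau^{-1}e^{\tau y_1}\nabla\b$. Hence it is even, and
\begin{equation}\label{Pl}
\int_{\R^d}\psi_\tau^2\di a=(2\pi)^d,\qquad\psi_\tau\leqslant\delta_\tau:=N_\tau^{-1}\|e^{\tau y_1}\nabla\b\|_{L_1}\leqslant C.
\end{equation}
Since $|\z|\geqslant1$, Plancherel's theorem also gives $\|e^{\tau y_1}\b\|_{L_2}\leqslant N_\tau$.

\begin{lemma}\label{lmZ}
We have $\delta_\tau\to0$ as $\tau\to\infty$. Moreover, with $C$ independent of $\tau$ and $a$,
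\begin{equation}\label{psi}
\psi_\tau(a)\leqslant C\frac{|\z|^2}{|\z\cdot\z|^2}\qquad\text{for}\quad|a_1|\geqslant\tau^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_*$ be the maximum of $y_1$ on $\supp\nabla\b$, and let $h>0$. By the Cauchy--Schwarz inequality, the region $y_1>y_*-h$ contributes at most $Ch^{1/2}$ to $\delta_\tau$. The rest contributes at most $Ce^{\tau(y_*-h)}/N_\tau$, and $N_\tau\geqslant c_he^{\tau(y_*-h/2)}$ with $c_h>0$. Letting $\tau\to\infty$ and then $h\to0$ proves the first claim.

By evenness we may assume $a_1\geqslant\tau^{-1}$ in \eqref{psi}. Then $z:=\z\cdot\z$ satisfies $\IM z=2\tau a_1\geqslant2$ and $|z|\leqslant|\z|^2$. If $|z|\leqslant\mu_0+\a_0^2+1$, then $|\z|^2/|z|^2$ is bounded below, and \eqref{psi} follows from \eqref{Pl}.

Otherwise the disc $|\mu-z-\a_0^2|\leqslant1/2$ lies in $D$. Since $|\kappa^2|<1/4$, Rouch\'e's theorem gives a point $\mu$ of this disc with $\mu-\kappa(\tilde t(\mu))^2-\a_0^2=z$. So at $(\mu,\tilde t(\mu))$ we have $z_0=z$ and $|\e|\leqslant C|z|^{-1/2}$. By \eqref{v0}, $(-\Delta-z)v_0=-\e g$ in $B$, and by Lemma~\ref{lmV} the function $v_0$ has compact support in $B$. Testing this equation with $e^{-\iu\z\cdot y}$ yields $\hat g(\z)=0$. We insert \eqref{g} and apply the Cauchy--Schwarz inequality:
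\[
|m||z||\hat\b(\z)|\leqslant C\big(|\z||z|^{-1}+|z|^{-1/2}\big)N_\tau\leqslant C|\z||z|^{-1}N_\tau .
\]
As $m\ne0$, this is \eqref{psi}.
\end{proof}

If $d=1$, then $|\z|^2/|\z\cdot\z|^2\leqslant|a|^{-2}$. If $d=2$, then $\z\cdot\z=(a_1+\iu(\tau+a_2))(a_1+\iu(\tau-a_2))$, whence
\[
\frac{|\z|^2}{|\z\cdot\z|^2}=\frac1{2|a-(0,\tau)|^2}+\frac1{2|a+(0,\tau)|^2}.
\]
In both cases Lemma~\ref{lmZ}, \eqref{Pl} and dominated convergence give
\[
\int_{|a_1|\geqslant1/\tau}\psi_\tau^2\di a\leqslant C\int_{\R^d}\min\{\delta_\tau^2,|a|^{-4}\}\di a\to0,\qquad\tau\to\infty.
\]
The integral over $|a_1|<1/\tau$ is $O(\tau^{-1})$. For $d=1$ this follows from \eqref{Pl}. For $d=2$ we have $\int\psi_\tau^2\di a_2\leqslant C$ for each $a_1$, by Plancherel's theorem in $y_2$ and the Cauchy--Schwarz inequality in $y_1$. Thus $\int\psi_\tau^2\di a\to0$, contrary to \eqref{Pl}. Theorem~\ref{th3} is proved.

\section{Sharpness of results}

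\begin{example}[The term $c_*\e^{-1}$ is needed]\label{ex1}
Take the Laplacian with $n=2$ and $\a=\cos\theta$, where $\theta:=(\pi^2-2\e)^{1/2}y/\e$. On functions $2\pi$-periodic in $\theta$, the expression $\e^2\He$ corresponds to the form
\[
(\pi^2-2\e)\|\p_\theta u\|^2+\|\p_\xi u\|^2+\iu\e\int_0^{2\pi}\cos\theta\;|u|^2\Big|_{\xi=-1/2}^{\xi=1/2}\di\theta .
\]
This is a holomorphic family of type (B) in $\e$ \cite[Ch.~VII, \S4]{K}. At $\e=0$ it has the triple eigenvalue $\pi^2$ with eigenfunctions $\cos\theta$, $\sin\pi\xi$, $\sin\theta$. In this basis the first order perturbation is
\[
\begin{pmatrix}-2&2\iu\\2\iu&0\end{pmatrix}\oplus(-2),
\]
with simple eigenvalues $-1\pm\iu\sqrt3$ and $-2$. Cutting off the periodic eigenfunctions on long intervals gives Weyl sequences. So the spectrum of $\He$ contains points $\Lambda^\e-(1\pm\iu\sqrt3)\e^{-1}+O(1)$.
\end{example}

\begin{example}[Complex $A_j$ must be excluded]\label{ex2}
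Let $n=3$, $A_{ij}=\delta_{ij}$, $\a=A_3=0$, and
\[
(A_1,A_2)=\iu\xi a(y)(-y_2,y_1),\qquad a:=(1+|y|^2)^{-1},\qquad A_0=U(y)+\iu\xi .
\]
Here $U\in C_0^\infty(\R^2)$ is a real radial well, so deep that $-\Delta+U$ has an eigenvalue $\l_0<0$ with a normalized eigenfunction $\phi$ of angular momentum one. All the assumptions of \cite{Bo} hold, and the limiting operator is $-\Delta+U$.

On functions of angular momentum one, $\He=-\Delta+U+\e^{-2}\cL_0+\xi(\iu-2a)$. The last term is bounded and has zero mean in $\xi$. Hence the resolvent converges in norm to $(-\Delta+U-\l)^{-1}\cQ$, and there are eigenvalues $\l\to\l_0$ with normalized eigenfunctions $u\to\phi$. The equation gives $u_\perp:=(1-\cQ)u=O(\e^2)$.

Let $\omega$ be the odd solution of $\cL_0\omega=\xi$, and $c:=\int_I\xi\omega\di\xi=\|\omega'\|^2>0$. Testing the equation with $\omega\phi$ we get $\e^{-2}(u_\perp,\xi\phi)\to c\int(2a-\iu)|\phi|^2\di y$. Therefore
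\[
\IM\l=(\xi u,u)=2\RE(u_\perp,\xi\cQ u)+O(\e^4)=4c\,\e^2\int_{\R^2}a|\phi|^2\di y+o(\e^2).
\]
So a non-real eigenvalue converges to a discrete limiting eigenvalue.
\end{example}

\begin{example}[The set $\mathcal{E}$ can be infinite]\label{ex3}
Let $n=2$. Take a real even $\vartheta\in C_0^\infty(\R)$ with $\int\vartheta=2$, a symmetric interval $B$, and
\[
\b(y):=\vartheta(y)\sum_{l\geqslant1}(-1)^l2^{-5l/2}\cos2^ly .
\]
Then $\b\in C_0^2(\R)$, and $k^2\hat\b(k)=(-1)^lk^{-1/2}(1+o(1))$ at $k=2^l$.

For real $\mu$, repeat the construction of $v$, $g$, $F$ with the kernel $\iu e^{\iu kr}/(2k)$ of $G^+$ replaced by $-\sin(kr)/(2k)$, where $k=\sqrt{z_0}$. Estimates \eqref{F} persist, and $F$ is now real for real $t$. So the unique root of \eqref{eq} is real and continuous in $\mu$. At this root $\cG$ and $\cW$ commute with $y\mapsto-y$ and with $\PT$, while $\PT e_1=-e_1$. Hence $g$ is even and purely imaginary.

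Thus $\hat g(\pm k)/m=k^2\hat\b(k)+O(k^{-1})$ is a real continuous function of $\mu$. It changes sign, and so vanishes, at arbitrarily large $\mu$. At such a zero the two kernels act on $g$ in the same way. Then $v$ solves the original equation, $t_*$ is real, and $\e\in\mathcal{E}$.

If the cosines are replaced by sines and $\a_0=0$, the function $\a$ is odd. In the original construction at $t=\RE t_*$, estimate \eqref{F} gives $\hat g(k)\ne0$ whenever $k=2^l$ with $l$ large. By \eqref{flux}, $\l^\e$ is non-real for the corresponding $\e$. This is the counterexample mentioned in Remark~\ref{rmBK}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} C.M.~Bender, S.~Boettcher. {\it Real spectra in non-Hermitian Hamiltonians having $\PT$ symmetry}. Phys. Rev. Lett. {\bf 80}, 5243--5246 (1998).

\bibitem{BK1} D.~Borisov, D.~Krej\v{c}i\v{r}\'{\i}k. {\it $\PT$-symmetric waveguides}. Integr. Equ. Oper. Theory {\bf 62}, 489--515 (2008); arXiv:0707.3039.

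\bibitem{No} R.~Nov\'ak. {\it Bound states in waveguides with complex Robin boundary conditions}. arXiv:1409.0626.

\bibitem{KT} D.~Krej\v{c}i\v{r}\'{\i}k, M.~Tater. {\it Non-Hermitian spectral effects in a $\PT$-symmetric waveguide}. J. Phys. A {\bf 41}, 244013 (2008).

\bibitem{BK2} D.~Borisov, D.~Krej\v{c}i\v{r}\'{\i}k. {\it The effective Hamiltonian for thin layers with non-Hermitian Robin-type boundary conditions}. Asympt. Anal. {\bf 76}, 49--59 (2012).

\bibitem{KRRS} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer, P.~Siegl. {\it Reduction of dimension as a consequence of norm-resolvent convergence and applications}. arXiv:1701.08819.

\bibitem{Bo} D.I.~Borisov. {\it Discrete spectrum of thin $\PT$-symmetric waveguide}. Ufa Math. J. {\bf 6}:1 (2014); arXiv:1403.4524.

\bibitem{Bo2} D.I.~Borisov. {\it The emergence of eigenvalues of a $\PT$-symmetric operator in a thin strip}. Mat. Zametki {\bf 98}, 809--823 (2015).

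\bibitem{BZ} D.I.~Borisov, M.~Znojil. {\it On eigenvalues of a $\PT$-symmetric operator in a thin layer}. Sb. Math. {\bf 208}, 173--199 (2017).

\bibitem{LS} V.~Lotoreichik, P.~Siegl. {\it Spectra of definite type in waveguide models}. arXiv:1602.08883.

\bibitem{LMM} H.~Langer, A.~Markus, V.~Matsaev. {\it Locally definite operators in indefinite inner product spaces}. Math. Ann. {\bf 308}, 405--424 (1997).

\bibitem{LT} H.~Langer, C.~Tretter. {\it A Krein space approach to $\PT$-symmetry}. Czech. J. Phys. {\bf 54}, 1113--1120 (2004).

\bibitem{AMS} S.~Albeverio, A.K.~Motovilov, A.A.~Shkalikov. {\it Bounds on variation of spectral subspaces under $J$-self-adjoint perturbations}. arXiv:0808.2783.

\bibitem{BZZ} D.I.~Borisov, D.A.~Zezyulin, M.~Znojil. {\it Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations}. arXiv:2007.02258.

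\bibitem{K66} T.~Kato. {\it Wave operators and similarity for some non-selfadjoint operators}. Math. Ann. {\bf 162}, 258--279 (1966).

\bibitem{KY} T.~Kato, K.~Yajima. {\it Some examples of smooth operators and the associated smoothing effect}. Rev. Math. Phys. {\bf 1}, 481--496 (1989).

\bibitem{Si} B.~Simon. {\it The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}. Ann. Phys. {\bf 97}, 279--288 (1976).

\bibitem{Ga} R.R.~Gadyl'shin. {\it Local perturbations of the Schr\"odinger operator on the axis}. Teor. Mat. Fiz. {\bf 132}, 97--104 (2002).

\bibitem{CPV} S.~Cuccagna, D.~Pelinovsky, V.~Vougalter. {\it Spectra of positive and negative energies in the linearized NLS problem}. Comm. Pure Appl. Math. {\bf 58}, 1--29 (2005).

\bibitem{KBZ} D.~Krej\v{c}i\v{r}\'{\i}k, H.~B\'{\i}la, M.~Znojil. {\it Closed formula for the metric in the Hilbert space of a $\PT$-symmetric model}. J. Phys. A {\bf 39}, 10143--10153 (2006).

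\bibitem{KSZ} D.~Krej\v{c}i\v{r}\'{\i}k, P.~Siegl, J.~\v{Z}elezn\'y. {\it On the similarity of Sturm--Liouville operators with non-Hermitian boundary conditions to self-adjoint and normal operators}. arXiv:1108.4946.

\bibitem{Ag} S.~Agmon. {\it Spectral properties of Schr\"odinger operators and scattering theory}. Ann. Scuola Norm. Sup. Pisa (4) {\bf 2}, 151--218 (1975).

\bibitem{vC} J.A.~van Casteren. {\it Operators similar to unitary or selfadjoint ones}. Pacific J. Math. {\bf 104}, 241--255 (1983).

\bibitem{Na} S.N.~Naboko. {\it Conditions for similarity to unitary and self-adjoint operators}. Funct. Anal. Appl. {\bf 18}, 13--22 (1984).

\bibitem{Ma} M.M.~Malamud. {\it A criterion for similarity of a closed operator to a self-adjoint one}. Ukrainian Math. J. {\bf 37}, 41--48 (1985).

\bibitem{K} T.~Kato. {\it Perturbation theory for linear operators}. Springer, Berlin (1995).

\end{thebibliography}
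\end{document}
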